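# A short proof of nilpotence and completeness for the homotopy automorphisms of an n-stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stelzer's theorem says that if a group $G$ of homotopy self-equivalences of a potential $n$-stage $X$ acts nilpotently on the underlying unstable coalgebra, then $B\mathrm{Aut}^h_G(X)$ is nilpotent, and is complete under two further hypotheses. We give a short proof, with no finiteness or connectivity assumption. The main step is the nilpotence of the action on André–Quillen cohomology. We obtain it by an elementary Serre class argument applied to the free loop object of the coalgebra. In positive characteristic the two further hypotheses turn out to be unnecessary.

## 1. Introduction

Fix a prime field $\mathbb F$ of characteristic $l\ge 0$, and take homology with coefficients in $\mathbb F$. Biedermann, Raptis and Stelzer [BRS] approximate the realizations of an unstable coalgebra $C$ by cosimplicial spaces called *potential $n$-stages*. The definition is recalled in §4. Such an $X$ has $\pi^0H_*X\cong C$.

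Let $\mathrm{Aut}^h(X)$ be the simplicial monoid of derived self-equivalences of $X$ in the resolution model category, and let $G_\sharp$ be the kernel of $\pi_0\mathrm{Aut}^h(X)\to \mathrm{Aut}(C)$. For a subgroup $G\le\pi_0\mathrm{Aut}^h(X)$, let $\mathrm{Aut}^h_G(X)$ be the union of the components in $G$, and let $\tilde G$ be the image of $G$ in $\mathrm{Aut}(C)$.

A module $V$ over a group $\Gamma$ is *nilpotent* if $I^rV=0$ for some $r$, where $I\subset\mathbb Z[\Gamma]$ is the augmentation ideal. If $V$ is graded, one $r$ must serve for all degrees. A space is *$l$-complete* if it is $H_*(-;\mathbb F)$-local in the sense of Bousfield [Bo]. A nilpotent group is $l$-complete if its classifying space is. Equivalently, the group is uniquely divisible ($l=0$) or Ext-$l$-complete ($l>0$).

**Theorem 1.** *Let $X$ be a potential $n$-stage for an unstable coalgebra $C$, and let $G\le\pi_0\mathrm{Aut}^h(X)$ act nilpotently on $C$.*

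1. *The space $B\mathrm{Aut}^h_G(X)$ is nilpotent.*
2. *It is $l$-complete if $G\supseteq G_\sharp$ and $\tilde G$ is $l$-complete.*
3. *If $l>0$, it is $l$-complete without further hypotheses.*

### Previous work

Parts (1) and (2) are the main theorem of Stelzer [St, Theorem 1.1]. They are analogues of theorems of Dror–Zabrodsky [DZ], Maruyama [Ma] and Møller [Mø] about spaces.

The only earlier proof I know is Stelzer's. Following the strategy of [DZ], it climbs the moduli tower of [BRS], whose layers are André–Quillen spaces. Its main work is to show that the action on André–Quillen cohomology is nilpotent. For this it introduces a comonad on bigraded vector spaces, constructs a coabelianization functor for its coalgebras in an $\infty$-categorical appendix, and sets up a coalgebraic Miller spectral sequence. Completeness is proved separately, using marked and framed moduli spaces.

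### What is new

We keep the tower of [BRS] and replace the rest of the argument. No result of [St] is used. The core is a direct proof of the following statement.

**Theorem 2.** *Let a group $\Gamma$ act compatibly on an unstable coalgebra $C$ and a coefficient comodule $M$. If $C$ and $M$ are nilpotent, then so is $AQ^s_C(C;M)$ for every $s$.*

The proof uses only the Dold–Kan correspondence, the Eilenberg–Zilber and Künneth theorems, and first-quadrant double complexes. Parts (1) and (2) of Theorem 1 then follow from a single induction, which also gives the additional statement (3).

The difficulty in Theorem 2 is that the cofree coalgebra functor $T$ is not additive and does not preserve nilpotence. For example, let $\mathbb F=\mathbb Q$, and let $\mathbb Z$ act by a unipotent Jordan block on $V=\mathbb Q^2$, placed in degree $2$. It then acts on $(TV)_{2d}$ by a Jordan block of size $d+1$. So one cannot argue term by term in the standard resolution. (The proof of [St, Lemma 5.3] appeals to additivity at this point. Our argument avoids that step.)

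Instead we use the free loop object $C^{S^1}$. It consists of finite tensor powers of $C$, which are visibly nilpotent, and $AQ^s(C)$ is a summand of $AQ^{s+1}(C^{S^1})$. We kill the higher cohomotopy groups of $C^{S^1}$ one at a time. This requires cofree coalgebras only on cosimplicial vector spaces with $\pi^0=0$, and for these $T$ does preserve nilpotence of cohomotopy. The induction is modelled on Serre's method of classes [Se] and on Adams resolutions.

## 2. Two lemmas on cosimplicial vector spaces

Vector spaces are non-negatively graded, and $\mathrm{Hom}$ denotes degree-preserving linear maps. The cohomotopy $\pi^*W$ of a cosimplicial vector space $W$ is the cohomology of its normalized complex $NW$. Functors are applied to cosimplicial objects levelwise, and an ordinary object is regarded as a constant cosimplicial object.

The category $\mathcal{CA}$ of unstable coalgebras has product $\otimes$ and terminal object $\mathbb F$. The forgetful functor to graded vector spaces has a right adjoint $T$, given by $TV=H_*(\prod_d K(V_d,d))$; see [BRS]. Thus
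$$T0=\mathbb F,\qquad T(V\oplus W)=TV\otimes TW.$$
We suppress the forgetful functor from the notation.

Nilpotent $\mathbb F[\Gamma]$-modules are closed under submodules, quotients and extensions. They are also closed under $\otimes$ and $\mathrm{Hom}$: both functors are exact, and each argument has a finite filtration with trivial action on the quotients.

The first lemma is classical and goes back to Dold [Do].

**Lemma 3.** *Let $F$ be any functor from graded vector spaces to (graded) vector spaces, and let $f,g\colon V\to W$ be maps of cosimplicial graded vector spaces.*

*(a) If $f$ and $g$ agree on $\pi^q$ for all $q\le s$, then so do $Ff$ and $Fg$.*

*(b) If $f$ is an isomorphism on $\pi^q$ for all $q\le s$, then so is $Ff$.*

*Proof.* Over a field, every complex is homotopy equivalent to its cohomology. So $N(f-g)$ is chain homotopic to a composite
$$NV\to\pi^*V\xrightarrow{\ f_*-g_*\ }\pi^*W\to NW,$$
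which vanishes in degrees $\le s$. By Dold–Kan, $f$ is cosimplicially homotopic to a map that equals $g$ in cosimplicial degrees $\le s$. Every levelwise functor preserves cosimplicial homotopies, and (a) follows.

For (b), choose a map $W\to V$ inducing the inverse of $f_*$ in degrees $\le s$, and apply (a) to the two composites. ∎

**Lemma 4.** *Let $\Gamma$ act on a cosimplicial graded vector space $W$. If $\pi^0W=0$ and each $\pi^qW$ is nilpotent, then each $H^s=\pi^s(TW)$ is nilpotent.*

*Proof.* Lemma 3(b), applied to $0\to W$, gives $H^0=\mathbb F$. Let $s>0$ and argue by induction. By the Künneth theorem, the diagonal $W\to W\oplus W$ induces a comultiplication on $H^*$. For $x\in H^s$ it has the form
$$\Delta x=x\otimes 1+1\otimes x+\bar\Delta x,\qquad \bar\Delta x\in\bigoplus_{0<i<s}H^i\otimes H^{s-i}.$$
The map $\bar\Delta$ is equivariant, and its target is nilpotent by induction. It remains to treat its kernel.

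Let $\bar\Delta x=0$. Then $\Delta x=(Ti_1)_*x+(Ti_2)_*x$, where $i_1,i_2\colon W\to W\oplus W$ are the inclusions. Given endomorphisms $f,g$ of $W$, apply the map induced by $(f,g)\colon W\oplus W\to W$ to this equation. The result is
$$T(f+g)_*x=(Tf)_*x+(Tg)_*x .$$
Consequently $a\cdot x=T(a_W)_*x$ for every $a\in\mathbb Z[\Gamma]$, where $a_W$ is the endomorphism of $W$ defined by $a$.

Choose $r$ so that $I^r$ kills $\pi^qW$ for all $q\le s$. For $a\in I^r$, Lemma 3(a) gives $a\cdot x=T(0)_*x=0$. So $I^r$ kills $\ker\bar\Delta$. ∎

## 3. Proof of Theorem 2

### 3.1. André–Quillen cohomology

We recall the definition; see [BRS, §5]. By a *coefficient comodule* we mean a coabelian $C$-comodule $M$, that is, an object of the category $\mathcal VC$ of [BRS], concentrated in positive degrees. The examples we need are the shifts $C[k]$ with $k\ge1$.

For an unstable coalgebra $D$ under $C$, the vector space of coderivations is
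$$\mathrm{Der}(M,D)=\mathrm{Hom}_{C/\mathcal{CA}}(C\oplus M,D).$$
This functor of $D$ preserves products, and $\mathrm{Der}(M,TV)=\mathrm{Hom}(M,V)$. Its right derived functors are the André–Quillen groups. They may be computed from any cofree cosimplicial resolution of $D$. The standard resolution gives a cochain complex $Q(D)$ with
$$Q^j(D)=\mathrm{Der}(M,T^{j+1}D)=\mathrm{Hom}(M,T^jD).$$
For cosimplicial $D$, let $Q(D)$ be the total complex of $Q^j(D^q)$. In both cases write
$$AQ^s(D)=AQ^s_C(D;M)=H^sQ(D).$$
If $\Gamma$ acts compatibly on $C$, $M$ and $D$, it acts on $Q(D)$ by conjugation.

We use two formal properties of $Q$.

**(Q1)** The map $\mathrm{Hom}(M,V)\to Q(TV)$ is a quasi-isomorphism, since $TV$ is its own resolution. Hence $AQ^s(TW)=\mathrm{Hom}(M,\pi^sW)$ for cosimplicial $W$.

**(Q2)** The projections induce a quasi-isomorphism $Q(D\otimes E)\to Q(D)\oplus Q(E)$, since a tensor product of cofree resolutions is a cofree resolution by the Künneth theorem. Also $Q(\mathbb F)=0$, since $T^j\mathbb F$ lies in degree $0$.

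We apply (Q2) to two constructions that make sense in any category with finite products.

**Free loops.** Let $S^1=\Delta^1/\partial\Delta^1$. The cosimplicial object $C^{S^1}$ is, in degree $q$, the product of copies of $C$ indexed by the $q$-simplices of $S^1$. Thus
$$(C^{S^1})^q=C^{\otimes(q+1)}.$$
It lies under $C$ by the diagonal. Its two cofaces out of degree $0$ agree, so $\pi^0(C^{S^1})=C$.

By (Q2), the natural map $Q(C^{S^1})\to Q(C)^{S^1}$ is a quasi-isomorphism in each cosimplicial degree, hence on total complexes. Its target is the complex of cochains on the circle with values in $Q(C)$. So there is an equivariant isomorphism
$$\operatorname{coker}\big(AQ^{s+1}(C)\to AQ^{s+1}(C^{S^1})\big)\cong AQ^s(C).\tag{3.1}$$

**Homotopy fibres.** Let $u\colon D\to E$ be a map of cosimplicial objects, with $E$ pointed. Its cobar construction, as in Rector [Re], is the bicosimplicial object
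$$(j,q)\longmapsto D^q\times(E^q)^{j}.$$
In the $j$-direction, the first coface applies $(\mathrm{id},u)$ to $D^q$, the inner cofaces are diagonals, the last coface inserts the base point, and the codegeneracies are projections. Let $\mathrm{Fib}(u)$ be the diagonal cosimplicial object. For vector spaces or complexes this is the usual homotopy fibre, since normalizing in $j$ leaves the two-term complex $D\to E$.

For a map $u$ of cosimplicial objects of $C/\mathcal{CA}$, property (Q2) shows that the natural map $Q(\mathrm{Fib}(u))\to\mathrm{Fib}(Qu)$ is a quasi-isomorphism in each cosimplicial degree. So there is an exact sequence
$$AQ^s(\mathrm{Fib}(u))\to AQ^s(D)\to AQ^s(E).\tag{3.2}$$

### 3.2. Killing a cohomotopy group

Assume now that $C$ and $M$ are nilpotent. Let $D$ be a cosimplicial unstable coalgebra with a $\Gamma$-action and an equivariant map $C\to D$. For $m\ge1$, call $D$ *$m$-good* if

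- the map $C\to\pi^0D$ is an isomorphism,
- $\pi^qD=0$ for $0<q<m$, and
- each $\pi^qD$ is nilpotent.

For such a $D$, the map $C\to D$ is levelwise injective. Let $W=D/C$ be the quotient cosimplicial vector space. Then $\pi^0W=0$, and $\pi^qW=\pi^qD$ for $q>0$.

Let $u\colon D\to TW$ be adjoint to the quotient map. Its restriction to $C$ factors through the base point $\mathbb F=T0\to TW$. So we may form $D'=\mathrm{Fib}(u)$ in cosimplicial objects of $C/\mathcal{CA}$. All these constructions are equivariant.

**Lemma 5.** *If $D$ is $m$-good, then $D'$ is $(m+1)$-good.*

*Proof.* Put $\bar H=\bigoplus_{q>0}\pi^q(TW)$. By Lemma 3(b), $\pi^0(TW)=\mathbb F$, and $\bar H$ vanishes in cosimplicial degrees below $m$. By Lemma 4, $\bar H$ is nilpotent in each cosimplicial degree.

By Eilenberg–Zilber, $\pi^*D'$ is the total cohomology of the double complex $D^q\otimes(TW^q)^{\otimes j}$. Normalize in $j$ and take cohomology in $q$ first. This gives an equivariant first-quadrant spectral sequence
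$$E_1^{j,q}=\big(\pi^*D\otimes\bar H^{\otimes j}\big)^q\ \Longrightarrow\ \pi^{j+q}D'.$$
Each $E_1^{j,q}$ is a finite sum of tensor products of nilpotent modules. Hence each cohomotopy group of $D'$ is nilpotent.

The terms with $j\ge1$ vanish in total degrees $\le m$. So for $q\le m$, the projection $D'\to D$ embeds $\pi^qD'$ in the kernel of $d_1\colon\pi^qD\to E_1^{1,q}$. This gives $\pi^0D'=C$, because $D'$ lies under $C$, and $\pi^qD'=0$ for $0<q<m$.

Finally, for $x\in\pi^mD$ we have
$$d_1x=\pm\big((1\otimes u)_*\Delta x-x\otimes1\big).$$
Apply the counit $D\to\mathbb F$ to the first factor and the adjunction counit $TW\to W$ to the second. Up to sign, this sends $d_1x$ to the image of $x$ under the isomorphism $\pi^mD\to\pi^mW$. So $d_1$ is injective on $\pi^mD$, and $\pi^mD'=0$. ∎

### 3.3. The induction

Fix $s$, and put
$$R^s(D)=\operatorname{coker}\big(AQ^s(C)\to AQ^s(D)\big).$$
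We show by descending induction on $m$ that $R^s(D)$ is nilpotent for every $m$-good $D$.

Suppose first that $m>s$. Then $C\to D$ is an isomorphism on $\pi^q$ for $q\le s$. By Lemma 3(b) with $F=\mathrm{Hom}(M,T^j-)$, so is each map $Q^j(C)\to Q^j(D)$. These maps are also injective on $\pi^{s+1}$, since their sources are constant. Therefore the map of total complexes is an isomorphism on $H^s$, and $R^s(D)=0$.

For the inductive step, (3.2) and (Q1) give an equivariant exact sequence
$$R^s(D')\to R^s(D)\to\mathrm{Hom}(M,\pi^sW).$$
The left term is nilpotent by Lemma 5 and induction. The right term is nilpotent because $M$ and $\pi^sW$ are. Hence $R^s(D)$ is nilpotent.

The object $C^{S^1}$ is $1$-good, since each $C^{\otimes(q+1)}$ is nilpotent. By (3.1), $AQ^s(C)\cong R^{s+1}(C^{S^1})$ is nilpotent for every $s$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1. Quoted background

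For a cosimplicial space $Y$ and $K=K(\mathbb F,d)$, the group $\pi_s[Y,K]$ is the linear dual of $\pi^sH_dY$. The *natural homotopy group* $\pi_s^\natural(Y,K)$ is $\pi_s$ of the derived mapping space from $Y$ to the constant object $K$, in the resolution model category. One calls $Y$ a *potential $k$-stage* for $C$ if

- $\pi^0H_*Y\cong C$ and $\pi^{k+2}H_*Y\cong C[k+1]$, and all other $\pi^sH_*Y$ vanish;
- $\pi^\natural_s(Y,K)=0$ for all $s>k$ and all $K=K(\mathbb F,d)$.

We use three structural results of [BRS], which are also the starting point of [St]. None of them concerns nilpotence or completeness.

**(B1)** [BRS, Theorem 3.3.1]. There is a natural isomorphism $\pi_0^\natural(Y,K)\cong\pi_0[Y,K]$ and a natural *spiral exact sequence*
$$\cdots\to\pi_{s+1}[Y,K]\to\pi^\natural_{s-1}(Y,\Omega K)\to\pi^\natural_s(Y,K)\to\pi_s[Y,K]\to\cdots\to\pi_1[Y,K]\to0 .$$

**(B2)** [BRS, §§7.1–7.3]. Let $\mathcal M_k$ be the moduli space of potential $k$-stages for $C$. Its component at $Y$ is $B\mathrm{Aut}^h(Y)$. The derived skeleton functor gives maps $\mathrm{sk}_k\colon\mathcal M_k\to\mathcal M_{k-1}$ and does not change $\pi^0H_*$. The functor $\pi^0H_*$ induces an equivalence $\mathcal M_0\simeq B\mathrm{Aut}(C)$.

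**(B3)** [BRS, Theorem 7.2.7 and §7.3]. Let $k\ge1$. Let $A=\mathrm{Aut}_C(C[k])$ be the automorphism group of the pair $(C,C[k])$, and let $Z=\mathcal{AQ}^{k+2}_C(C;C[k])$ be the André–Quillen space. This is a loop space with a pointed $A$-action. Equivariantly, $\pi_iZ=AQ_C^{k+2-i}(C;C[k])$ for $i\le k+2$, and the higher groups vanish. There is a homotopy pullback square
$$\begin{array}{ccc}\mathcal M_k&\longrightarrow&BA\\ \downarrow&&\downarrow\\ \mathcal M_{k-1}&\longrightarrow&Z_{hA},\end{array}$$
where $Z_{hA}$ is the homotopy quotient, the left map is $\mathrm{sk}_k$, and the right map is the zero section. The composite $\mathcal M_{k-1}\to Z_{hA}\to BA$ is induced by $Y\mapsto(\pi^0H_*Y,\pi^{k+1}H_*Y)$.

We also use two standard facts about spaces.

**(S1)** The class of nilpotent spaces and the class of connected $l$-complete spaces each contain $K(V,i)$ for every $\mathbb F$-vector space $V$ and $i\ge1$. Each is closed under taking a component of a homotopy pullback. See [MP, §4.4] and [Bo, §12].

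**(S2)** Consider a fibration of connected spaces whose fibre is connected and has finitely many nonzero homotopy groups. Suppose the fundamental group of the total space acts nilpotently on these groups. Then the fibration is, up to homotopy, a finite composite of principal fibrations with fibres $K(V,i)$, where $V$ runs through the lower central quotients of these actions. See [BK, II.4].

### 4.2. The proof

Put $\Gamma=\tilde G$, and choose $r$ with $I^rC=0$. The group $\Gamma$ is nilpotent: if $\mathfrak a$ is the image of $I$ in the ring of linear endomorphisms of $C$, then the subgroups $\Gamma\cap(1+\mathfrak a^i)$ form a finite central series.

Put $X_n=X$ and $X_{k-1}=\mathrm{sk}_kX_k$. Let $G_k\le\pi_0\mathrm{Aut}^h(X_k)$ be the preimage of $\Gamma\le\mathrm{Aut}(C)$, and set
$$B_k=B\mathrm{Aut}^h_{G_k}(X_k).$$
The map $G_k\to\Gamma$ is onto, since $G\to\Gamma$ factors through it. By (B2), $B_0\simeq B\Gamma$.

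**Claim.** *Each $B_k$ is nilpotent, and is $l$-complete if $\Gamma$ is.*

This holds for $k=0$. Let $k\ge1$, and put $Y=X_{k-1}$ and $M=\pi^{k+1}H_*Y\cong C[k]$.

*Step 1: the action on the coefficients* (compare [BRS, §7.1] and [St, Lemma 5.2]). We have $\pi_s[Y,K]=0$ for $1\le s\le k$, and $\pi_s^\natural(Y,K)=0$ for $s\ge k$. So (B1) gives natural isomorphisms
$$\pi_{k+1}[Y,K]\cong\pi^\natural_{k-1}(Y,\Omega K)\cong\cdots\cong\pi_0^\natural(Y,\Omega^kK)\cong\pi_0[Y,\Omega^kK].$$
For $K=K(\mathbb F,d)$, they identify the duals of $M_d$ and $C_{d-k}$ equivariantly. Thus every element of $\mathbb Z[G_{k-1}]$ that kills $C$ also kills $M$. It follows that $G_{k-1}$ acts on the pair $(C,M)$ through a homomorphism $\Gamma\to A$, and that $M$ is a nilpotent $\Gamma$-module.

*Step 2: a pullback description of $B_k$.* By Step 1, the map $B_{k-1}\to BA$ factors up to homotopy through $B\Gamma$. Hence $B_{k-1}\to Z_{hA}$ lifts to $Z_{h\Gamma}=Z_{hA}\times^h_{BA}B\Gamma$. The zero section of $Z_{hA}$ pulls back to that of $Z_{h\Gamma}$, so (B3) gives
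$$B_{k-1}\times^h_{\mathcal M_{k-1}}\mathcal M_k\ \simeq\ B_{k-1}\times^h_{Z_{h\Gamma}}B\Gamma .$$
Up to homotopy, $B_{k-1}$ is the covering of a component of $\mathcal M_{k-1}$ corresponding to $G_{k-1}$. The preimage of $G_{k-1}$ in $\pi_1(\mathcal M_k,X_k)$ is $G_k$. So the component of the left side at $X_k$ is $B_k$. Writing $Z^\circ$ for the base component of $Z$, we conclude that
$$B_k\ \text{ is a component of }\ B_{k-1}\times^h_{Z^\circ_{h\Gamma}}B\Gamma.\tag{4.1}$$

*Step 3: the induction.* Consider the fibration $Z^\circ\to Z^\circ_{h\Gamma}\to B\Gamma$. Since $Z$ is a loop space, the fundamental group of the total space acts on each $\pi_iZ^\circ$ through $\Gamma$. These actions are nilpotent by Theorem 2 and Step 1. They are $\mathbb F$-linear, so their lower central quotients are $\mathbb F$-vector spaces.

By (S2), $Z^\circ_{h\Gamma}$ is therefore obtained from $B\Gamma$ by finitely many homotopy pullbacks of maps $*\to K(V,i+1)$, with $V$ an $\mathbb F$-vector space. By (S1), it is nilpotent, and it is $l$-complete if $\Gamma$ is. Now (4.1), (S1) and the inductive hypothesis prove the Claim.

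**Parts (1) and (2).** Since $G\le G_n$, the space $B\mathrm{Aut}^h_G(X)$ is, up to homotopy, a connected covering of $B_n$. It is therefore nilpotent. If $G\supseteq G_\sharp$, then $G=G_n$, so $B\mathrm{Aut}^h_G(X)=B_n$. This is $l$-complete when $\Gamma=\tilde G$ is.

**Part (3).** Let $l>0$, and choose $e$ with $l^e\ge r$. For $g\in\Gamma$ we have $g^{l^e}-1=(g-1)^{l^e}=0$ on $C$, so $\Gamma$ has finite $l$-power exponent. For $i\ge1$, (4.1) gives an exact sequence
$$\pi_{i+1}Z\to\pi_iB_k\to\pi_iB_{k-1}\times\pi_iB\Gamma ,$$
whose first term is an $\mathbb F$-vector space. By induction, each $\pi_iB_n$ has finite $l$-power exponent, and hence so does its subgroup $\pi_iB\mathrm{Aut}^h_G(X)$.

A nilpotent group of finite $l$-power exponent has a finite central series with $\mathbb F$-vector space quotients, so it is $l$-complete by (S1). A nilpotent space with $l$-complete homotopy groups is $l$-complete [BK, VI.5.4]. This proves (3) and completes the proof of Theorem 1. ∎

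## References

[BRS] G. Biedermann, G. Raptis and M. Stelzer, *The realization space of an unstable coalgebra*, Astérisque 393 (2017); arXiv:1409.0410.

[Bo] A. K. Bousfield, *The localization of spaces with respect to homology*, Topology 14 (1975), 133–150.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Mathematics 304, Springer, 1972.

[Do] A. Dold, *Homology of symmetric products and other functors of complexes*, Ann. of Math. 68 (1958), 54–80.

[DZ] E. Dror and A. Zabrodsky, *Unipotency and nilpotency in homotopy equivalences*, Topology 18 (1979), 187–197.

[Ma] K. Maruyama, *Localization of a certain subgroup of self-homotopy equivalences*, Pacific J. Math. 136 (1989), 293–301.

[MP] J. P. May and K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.

[Mø] J. M. Møller, *Self-homotopy equivalences of $H_*(-;\mathbb Z/p)$-local spaces*, Kodai Math. J. 12 (1989), 270–281.

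[Re] D. L. Rector, *Steenrod operations in the Eilenberg–Moore spectral sequence*, Comment. Math. Helv. 45 (1970), 540–552.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[St] M. Stelzer, *The homotopy automorphisms of a marked n-stage*, arXiv:2110.09122 (2021).
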